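\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\sss[1]{\mathfrak S_{#1}}
\newcommand\cont{\operatorname{cont}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Li{\operatorname{Li}}
\newcommand\ip[2]{\langle#1,#2\rangle}

\begin{document}
\title{The greatest common divisor of the Gram matrix\\of almost every Specht module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g^\la$ be the greatest common divisor of the entries of the Gram matrix of the integral Specht module $S^\la$. Its $p$-adic valuation is the Schaper number of $\la$. We find the asymptotic value of the Schaper number, for every prime $p$, along any sequence of partitions with a convex limit shape. This covers almost all partitions of $n$, for both the uniform and the Plancherel measure. For the uniform measure we deduce that almost always $g^\la=\exp((c+o(1))n)$, with an explicit constant $c\approx0.207$. The proof combines a lower bound in terms of regular subpartitions with a divisibility theorem which controls the effect on $g^\la$ of altering a Young diagram locally.
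\end{abstract}

\section{Introduction}

Much of the modular representation theory of the symmetric group $\sss n$ is encoded in the invariant bilinear form on the integral Specht module $S^\la$. The elementary divisors of its Gram matrix determine the dimensions of the irreducible modules in every characteristic. Their product was computed by James and Murphy \cite{jm}, and Schaper \cite{sch} refined this to a sum formula for a filtration of $S^\la$. This paper is about the smallest elementary divisor $g^\la$. Its $p$-adic valuation $\nu_p(\la)$, the \emph{Schaper number}, is the index of the first non-zero layer of the filtration, and knowing it sharpens the bounds on decomposition numbers given by the sum formula.

The problem of finding $g^\la$ goes back to James \cite[\S10]{jbook}, who bounded it above and below in order to show that $\nu_p(\la)=0$ exactly when $\la$ is $p$-regular. Fayers \cite{f03} introduced Schaper numbers and classified the partitions with $\nu_p(\la)\geq2$. Jolliffe and Martin \cite{jolm} classified those with $\nu_2(\la)\geq3$ and with $\nu_2(\la)\geq4$, and gave necessary conditions for $\nu_p(\la)\geq3$ when $p$ is odd. All the elementary divisors are known for a few families, such as hooks and two-part partitions; see K\"unzer and Nebe \cite{kn}. For a typical partition of a large integer $n$, James's lower bound for $g^\la$ is subexponential in $n$, while his upper bound is exponential.

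We solve the problem to first order for almost all partitions. Our main result (Theorem \ref{main}) gives the limit of $\nu_p(\la)/|\la|$ whenever the rescaled Young diagrams approach a convex curve. The answer is the limit of
\[
\frac1{|\la|}\sum_{r\geq1}\frac{\text{the least number of nodes whose removal makes $\la$ $p^r$-regular}}{p^r}.
\]
For example, almost all partitions of $n$ have $\nu_2(\la)\approx0.1325\,n$, and have $(g^\la)^{1/n}\approx1.23$ (Theorem \ref{typical}). We do not obtain an exact formula for individual partitions, and we leave open the case of limit shapes which are not convex.

Our method is to interpret $g^\la$ as the content of a product of minors in a divided power algebra. Expanding the minors along their first row gives a lower bound for $\nu_p(\la)$, valid for every $\la$. The harder task is to match this from above. James's upper bound is too large for a typical partition, because it is sensitive to the fine structure of the boundary of the Young diagram. We show that, in the direction we need, $g^\la$ is much less sensitive. If a stretch of the boundary is redrawn inside a box of area $m$, and the columns to its left are lengthened to make room, then the Schaper number falls by at most $3m$, however large the rest of the diagram is (Proposition \ref{local}). By covering the boundary with many small boxes, we can then replace $\la$ by a partition of nearly the same shape in which nearly all multiplicities of parts have the form $p^s-1$. For that partition James's bound has the right size.

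We finish by evaluating the limit for random partitions, and by locating the last non-zero layer of the Schaper filtration as well as the first.

\section{Specht modules and Schaper numbers}\label{back}

Here we fix notation and state the known results that we need. Throughout, $p$ is a prime, $v_p$ is the $p$-adic valuation, and $x_+=\max\{x,0\}$. We use Legendre's formula $v_p(m!)=\sum_{r\geq1}\lfloor m/p^r\rfloor\leq m$ without comment.

\subsection{Partitions}\label{partsec}

For a partition $\la$, we write $|\la|$ for its size and $\la'$ for its conjugate, so that $\la'_j$ is the length of column $j$. The number of parts of $\la$ equal to $j$ is
\[
z_j(\la)=\la'_j-\la'_{j+1}.
\]
For any integer $q\geq2$, we call $\la$ \emph{$q$-regular} if $z_j(\la)<q$ for all $j$. The product of the hook lengths of $\la$ is denoted $h^\la$; it divides $|\la|!$.

\subsection{The bilinear form}\label{formsec}

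We follow \cite{jbook}. The free abelian group on the $\la$-tabloids has a bilinear form for which the tabloids are orthonormal. The Specht module $S^\la$ is spanned by the polytabloids $e_t=\sum_{\pi\in C_t}\sgn(\pi)\{\pi t\}$, where $t$ is a $\la$-tableau and $C_t$ is its column stabiliser. We set
\[
g^\la=\gcd\{\ip{e_s}{e_t}\mid s,t\text{ are $\la$-tableaux}\},\qquad\nu_p(\la)=v_p(g^\la),
\]
with $g^\varnothing=1$. Since $\ip{e_t}{e_t}=\prod_j\la'_j!$, we have
\begin{equation}\label{trivial}
\nu_p(\la)\leq|\la|.
\end{equation}

The images in $S^\la/pS^\la$ of the sublattices $\{x\in S^\la\mid\ip x{S^\la}\subseteq p^i\Z\}$ form the \emph{Schaper filtration}. The dimension of its $i$th layer is the number of elementary divisors of the Gram matrix with $p$-adic valuation $i$. So the first non-zero layer has index $\nu_p(\la)$.

\begin{thm}[{\cite[Lemma 10.4]{jbook}}]\label{james}
The integer $g^\la$ is a multiple of $\prod_jz_j(\la)!$ and a divisor of $\prod_j(z_j(\la)!)^j$.
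\end{thm}

\subsection{Limit shapes}\label{shapesec}

The \emph{profile} of a partition $\la$ of $n\geq1$ is the function
\[
f_\la(x)=n^{-1/2}\la'_{\lceil x\sqrt n\rceil}\qquad(x>0).
\]
It is weakly decreasing and has integral $1$. A sequence of partitions with sizes tending to infinity has \emph{limit shape} $f$ if the profiles tend to $f$ in $L^1(0,\infty)$. When $f$ is continuous, monotonicity forces the convergence to be uniform on compact subsets of $(0,\infty)$.

\begin{thm}[\cite{ver,ls,vk}]\label{shapes}
Let $\la$ be a random partition of $n$. In each of the following cases $\|f_\la-f\|_1\to0$ in probability as $n\to\infty$.
\begin{enumerate}
\item $\la$ is uniformly distributed, and $f(x)=-\kappa^{-1}\log(1-e^{-\kappa x})$ with $\kappa=\pi/\sqrt6$.
\item $\la$ has the Plancherel distribution, $f(x)=0$ for $x\geq2$, and otherwise
\[
f(x)=x+2\cos\theta,\qquad\text{where }x=\tfrac2\pi(\sin\theta-\theta\cos\theta),\quad0<\theta<\pi.
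\]
\end{enumerate}
\end{thm}

These results are usually stated with uniform convergence on compact sets. Convergence in $L^1$ follows because $f_\la$ and $f$ are non-negative with integral $1$.

\section{The main result}\label{mainsec}

Suppose $f:(0,\infty)\to[0,\infty)$ is convex with integral $1$; then $f$ is continuous and weakly decreasing. For $q\geq2$ define
\[
\rho_q(f)=\int_0^\infty x\,\bigl(-f'(x)-q+1\bigr)_+\,dx.
\]
By convexity there is $x_q\geq0$ such that $-f'>q-1$ almost everywhere to the left of $x_q$, and $-f'\leq q-1$ almost everywhere to the right. If $x_q=0$ then $\rho_q(f)=0$. Otherwise Fubini's theorem gives
\begin{equation}\label{area}
\rho_q(f)=\int_0^{x_q}\bigl(f(x)-f(x_q)-(q-1)(x_q-x)\bigr)\,dx.
\end{equation}
This is the area, to the left of $x_q$, between the graph of $f$ and its supporting line of slope $1-q$. In particular $\rho_q(f)\leq1$.

\begin{thm}\label{main}
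Suppose $\la$ runs through a sequence of partitions with a convex limit shape $f$. Then for every prime $p$,
\[
\frac{\nu_p(\la)}{|\la|}\longrightarrow\sum_{r\geq1}\frac{\rho_{p^r}(f)}{p^r}.
\]
\end{thm}

To state the consequence for typical partitions, write $\Li_2(x)=\sum_{m\geq1}x^m/m^2$, and put
\[
c_p=\frac6{\pi^2}\sum_{q=p,p^2,p^3,\dots}\frac1q\left(\Li_2\Bigl(\frac1q\Bigr)-\frac{q-1}2\log^2\Bigl(1-\frac1q\Bigr)\right),\qquad c=\sum_pc_p\log p.
\]
The term indexed by $q$ is $O(q^{-2})$, so both series converge. Numerically $c_2\approx0.1325$, $c_3\approx0.0453$, $c_5\approx0.0141$ and $c\approx0.207$.

\begin{thm}\label{typical}
Let $\la$ be a uniformly random partition of $n$. Then as $n\to\infty$,
\[
\frac{\nu_p(\la)}n\longrightarrow c_p\quad\text{for every prime $p$},\qquad\text{and}\qquad\frac{\log g^\la}n\longrightarrow c,
\]
in probability.
\end{thm}

The next three sections set up the tools. Theorem \ref{main} is proved in Section \ref{pfsec}, and Theorem \ref{typical} in Section \ref{randsec}.

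\section{Products of minors}

\subsection{The content of a polynomial}\label{contsec}

For a polynomial $F=\sum_Ma_My^M$ with integer coefficients, in multi-index notation, define its \emph{content} to be
\[
\cont F=\gcd_M(M!\,a_M),
\]
where $M!$ is the product of the factorials of the entries of $M$. Equivalently, $\cont F$ is the greatest common divisor of the values at the origin of all the partial derivatives of $F$, of all orders.

\begin{lemma}\label{cont}
\leavevmode
\begin{enumerate}
\item For any integer $d$, the integer polynomials with content divisible by $d$ form an ideal.
\item If $F$ and $G$ involve disjoint sets of variables, then $\cont(FG)=\cont F\cont G$.
\item Let $R$ be a ring of Laurent polynomials over $\Z$ in some auxiliary variables. Replace each variable in $F$ by a linear form with coefficients in $R$, and expand the result in monomials in the auxiliary variables. Then every coefficient has content divisible by $\cont F$.
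\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Leibniz rule, and (2) from the definition. In (3), the chain rule shows that each partial derivative of the new polynomial takes a value in $(\cont F)R$ at the origin.
\end{proof}

\subsection{Inner products of polytabloids}\label{minorsec}

Let $X=(x_{ij})$ be a $k\times k$ matrix of indeterminates, and let $\Delta_m(X)$ be its leading principal $m\times m$ minor, with $\Delta_0=1$. If $\la_1\leq k$, put
\[
\Delta^\la(X)=\prod_{r\geq1}\Delta_{\la_r}(X).
\]
The following calculation is of a classical kind; compare the work of Huang and Rota \cite{hr} on square shapes.

\begin{propn}\label{gcont}
$g^\la=\cont\Delta^\la$.
\end{propn}

\begin{proof}
Take $\la$-tableaux $s$ and $t=ws$, where $w$ is a permutation. Let $M_{ij}$ be the number of entries lying in both column $i$ of $s$ and column $j$ of $t$. Then $\ip{e_s}{e_t}$ is the sum of $\sgn(\pi)\sgn(\tau)$ over the pairs $(\pi,\tau)\in C_s\times C_t$ with $\{\pi s\}=\{\tau t\}$.

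Such a pair determines permutations $\sigma_r\in\sss{\la_r}$, by the rule that the $(r,i)$-entry of $\pi s$ is the $(r,\sigma_r(i))$-entry of $\tau t$. We have $\sgn(\pi)\sgn(\tau)=\sgn(w)\prod_r\sgn(\sigma_r)$. Conversely, fix the $\sigma_r$. The corresponding pairs are in bijection with the fillings of the diagram in which node $(r,i)$ receives an entry from column $i$ of $s$ and column $\sigma_r(i)$ of $t$, each entry being used once. There are $M!$ such fillings if $\prod_{r,i}x_{i\sigma_r(i)}=X^M$, and none otherwise.

So $\ip{e_s}{e_t}$ is $\pm M!$ times the coefficient of $X^M$ in $\Delta^\la$. The exponent matrix of any monomial in $\Delta^\la$ has row sums and column sums $\la'$, and every such matrix arises from some $s$ and $t$.
\end{proof}

\begin{eg}
For $\la=(2^2,1^2)$ we have
\[
\Delta^\la=x_{11}^4x_{22}^2-2x_{11}^3x_{12}x_{21}x_{22}+x_{11}^2x_{12}^2x_{21}^2,
\]
so $g^\la=\gcd(48,12,8)=4$.
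\end{eg}

\begin{cory}\label{split}
Suppose $\mu$ consists of the first $j$ columns of $\la$, and $\xi$ of the remaining columns. Then $\nu_p(\la)\leq\nu_p(\mu)+\nu_p(\xi)$.
\end{cory}

\begin{proof}
Setting some variables equal to zero replaces the content by a multiple. If $X$ is made block diagonal, with blocks $X_1,X_2$ of sizes $j,k-j$, then $\Delta^\la$ becomes $\Delta^\mu(X_1)\Delta^\xi(X_2)$. Now apply Lemma \ref{cont}(2).
\end{proof}

\section{Regular subpartitions}\label{lowsec}

Given a partition $\la$ and $q\geq2$, define
\[
b_j^{(q)}=\min_{i\geq j}\bigl(\la'_i+(q-1)(i-j)\bigr).
\]
Then $b_j^{(q)}=\min\{\la'_j,\,b_{j+1}^{(q)}+q-1\}$, so these numbers are the column lengths of the largest $q$-regular partition contained in $\la$. The first of them counts the ladders lying entirely inside $\la$; in transposed form it is the statistic used to build regularisation homomorphisms in \cite{flm} and \cite[\S6.3]{f16}. Our lower bound comes from quantifying Fayers's observation \cite{f03} that removing the first column cannot increase the Schaper number.

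\begin{propn}\label{lower}
For every partition $\la$,
\[
\nu_p(\la)\geq\sum_{q=p,p^2,\dots}\ \sum_{j\geq1}\left\lceil\frac{\la'_j-b_j^{(q)}}q\right\rceil.
\]
\end{propn}

\begin{proof}
Let $k=\la_1\geq1$, and let $\bar\la$ be $\la$ with its first column removed. By induction it is enough to show that $\nu_p(\la)-\nu_p(\bar\la)$ is at least the sum of the terms with $j=1$.

Write $y_j=x_{1j}$. For each $j\geq2$, subtract $y_j/y_1$ times column $1$ of $X$ from column $j$. This does not change the leading principal minors, so
\[
\Delta^\la(X)=y_1^{\la'_1}\Delta^{\bar\la}(Z),\qquad\text{where }Z_{ij}=x_{i+1,j+1}-x_{i+1,1}\,y_{j+1}/y_1.
\]
Expand $\Delta^\la=\sum_my^mF_m$, where $m=(m_1,\dots,m_k)$ and $F_m$ involves only rows $2,\dots,k$ of $X$. Treating the $y_j$ as auxiliary variables in Lemma \ref{cont}(3), we see that $g^{\bar\la}$ divides $\cont F_m$. Since $g^\la=\gcd_m(m!\cont F_m)$, we get
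\[
\nu_p(\la)\geq\nu_p(\bar\la)+\min_{F_m\neq0}\ \sum_{q=p,p^2,\dots}\ \sum_{j=1}^k\Bigl\lfloor\frac{m_j}q\Bigr\rfloor.
\]

Suppose $F_m\neq0$ and $1\leq i\leq k+1$. Each of the $\la'_1$ minors making up $\Delta^\la$ is linear in $y$, and only $\la'_i$ of them involve any of $y_i,\dots,y_k$. So $m_1+\dots+m_{i-1}\geq\la'_1-\la'_i$, and hence
\[
\sum_{j=1}^k\Bigl\lfloor\frac{m_j}q\Bigr\rfloor\geq\sum_{j<i}\frac{m_j-q+1}q\geq\frac{\la'_1-\la'_i-(q-1)(i-1)}q.
\]
The minimum defining $b_1^{(q)}$ is attained at some $i\leq k+1$, and the left-hand side is an integer. The result follows.
\end{proof}

\begin{eg}
Suppose the multiplicities $z_j=z_j(\la)$ are weakly decreasing, and all have the form $p^s-1$. For each power $q$ of $p$ we then have $\sum_j(\la'_j-b_j^{(q)})=\sum_jj(z_j-q+1)_+$ and $(z_j-q+1)_+=q\lfloor z_j/q\rfloor$. So Proposition \ref{lower} meets the upper bound in Theorem \ref{james}, and $\nu_p(\la)=\sum_jj\,v_p(z_j!)$.
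\end{eg}

\section{Altering a partition locally}

In this section we prove the result which lets us pass from an arbitrary partition to one resembling those in the last example. The point is that the error term $m$ ignores the columns outside the interval being altered, and also the rectangle common to the columns inside it.

\begin{propn}\label{local}
Suppose $0\leq s<t$ and $A\geq0$ are integers, and $\la,\mu$ are partitions with
\[
\mu'_j=\la'_j+A\quad(j\leq s),\qquad\la'_j\leq\mu'_j\leq\la'_j+A\quad(s<j\leq t),\qquad\mu'_j=\la'_j\quad(j>t).
\]
Let $m=\sum_{j=s+1}^t(\mu'_j-\la'_t)$. Then $g^\la$ divides $(m!)^3g^\mu$. In particular, $\nu_p(\la)\leq\nu_p(\mu)+3m$.
\end{propn}

\begin{rmk}
Over $\Q$, De Concini, Eisenbud and Procesi \cite{dep} showed that $\Delta^\mu$ lies in the invariant ideal generated by $\Delta^\la$ whenever $\la\subseteq\mu$. Our proof bounds the denominator needed for this. Denominators arising from tensor products of Weyl modules were also used to compare Jantzen filtrations by Fang, Lim and Tan \cite{flt}.
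\end{rmk}

\subsection{Highest weight vectors}\label{hwsec}

We use standard facts about representations of $\GL_k(\Q)$, for which see \cite{fh}. Let $V=\Z^k$, with basis $v_1,\dots,v_k$. For a finite sequence $d=(d_1,d_2,\dots)$ of integers between $0$ and $k$, put
\[
\Lambda^d=\Lambda^{d_1}V\otimes\Lambda^{d_2}V\otimes\cdots,
\]
and make its usual basis orthonormal. A $k\times k$ matrix acts on $\Lambda^d$ after extending scalars, and its adjoint is its transpose. So distinct isotypic components of $\Lambda^d_\Q$ are orthogonal. A \emph{highest weight vector} is a weight vector fixed by all upper unitriangular matrices.

For $\la_1\leq k$, let
\[
v^\la=\bigotimes_r(v_1\wedge\dots\wedge v_{\la_r})\in\Lambda^\la.
\]
This is a highest weight vector of weight $\la'$, it spans its weight space, and $\ip{v^\la}{Xv^\la}=\Delta^\la(X)$. Let $W^\la\subseteq\Lambda^\la$ be the $\Z$-span of the coefficients of $Yv^\la$, where $Y$ is a matrix of indeterminates. Then $W^\la_\Q$ is irreducible with highest weight $\la'$, and it occurs only once in $\Lambda^\la_\Q$.

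\begin{lemma}\label{pair}
Suppose $u,u'\in W^\la\otimes\Lambda^d$ are highest weight vectors of weight $\mu'$. Then $g^\la$ divides $\ip u{u'}g^\mu$.
\end{lemma}

\begin{proof}
For matrices $Y,Z$ of auxiliary variables, $\ip{Yv^\la}{XZv^\la}=\Delta^\la(Y^{\mathsf T}XZ)$. So by Lemma \ref{cont}(3) and Proposition \ref{gcont}, $g^\la$ divides the content of $\ip w{Xw'}$ for all $w,w'\in W^\la$. By Lemma \ref{cont}(1), it also divides the content of $\ip u{Xu'}$.

Now factorise $X=LDU$ over the field of rational functions, with $L$ lower unitriangular, $D$ diagonal and $U$ upper unitriangular. Then
\[
\ip u{Xu'}=\ip{L^{\mathsf T}u}{DUu'}=\ip u{u'}\prod_jD_{jj}^{\mu'_j}=\ip u{u'}\Delta^\mu(X).\qedhere
\]
\end{proof}

\subsection{Denominators of projections}

To apply Lemma \ref{pair} we need highest weight vectors whose inner product is under control.

\begin{lemma}\label{proj}
Let $\varpi$ be the orthogonal projection of $\Lambda^\gamma_\Q$ onto $W^\gamma_\Q$, where $\gamma$ is a partition with $\gamma_1\leq k$. Then $h^\gamma\varpi(\Lambda^\gamma)\subseteq W^\gamma$.
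\end{lemma}

\begin{proof}
Index the factors of $V^{\otimes|\gamma|}$ by the nodes of $\gamma$. Let $S$ be the sum of the place permutations preserving each column, and $T$ the signed sum of those preserving each row. Let $\phi:V^{\otimes|\gamma|}\to\Lambda^\gamma$ be the surjection given by taking exterior products along the rows, and let $\iota$ be the map in the other direction with $\iota\phi=T$. Put $\theta=\phi S\iota$.

The coefficients of $Yv^\gamma=\phi\bigl(\bigotimes_{(i,j)\in\gamma}Yv_j\bigr)$ are the images under $\phi$ of the orbit sums of basis tensors for the column group. The operator $S$ sends each basis tensor to an integer multiple of its orbit sum, so $\theta(\Lambda^\gamma)\subseteq W^\gamma$.

The element $ST$ is a Young symmetriser of shape $\gamma'$. So $(ST)^2=h^\gamma ST$, and $ST$ is non-zero on $V^{\otimes|\gamma|}$ because $\gamma_1\leq k$. From $\theta\phi=\phi ST$ we get $\theta^2=h^\gamma\theta$, and from $S\iota\theta\phi=(ST)^2$ we get $\theta\neq0$. Thus $\theta/h^\gamma$ is a non-zero equivariant idempotent with image in $W^\gamma_\Q$. As this module is irreducible and occurs only once, $\theta=h^\gamma\varpi$.
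\end{proof}

\begin{lemma}\label{vectors}
Suppose $\gamma,\delta$ are partitions with at most $k$ columns and $\gamma'_j\leq\delta'_j\leq\gamma'_j+A$ for all $j$. Let $m=|\delta|$. Then there are a sequence $d=(d_1,\dots,d_A)$ and highest weight vectors $u,u'\in W^\gamma\otimes\Lambda^d$ of weight $\delta'$ with $\ip u{u'}=(m!)^3$.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of $j$ with $\delta'_j-\gamma'_j\geq i$, and put $N=\Lambda^\gamma\otimes\Lambda^d$. The weights $(\min\{\delta'_j,\gamma'_j+i\})_j$ are dominant for $0\leq i\leq A$. So by Pieri's rule $(W^\gamma\otimes\Lambda^d)_\Q$ has a non-zero highest weight vector $u_0$ of weight $\delta'$. Scale $u_0$ so that its coordinates in the usual basis of $N$ are coprime integers. Then there is $w\in N$ of weight $\delta'$ with $\ip{u_0}w=1$.

Let $\epsilon$ be the projection of $N_\Q$ onto its isotypic component of highest weight $\delta'$. The lattice $N$ is a quotient of $V^{\otimes m}$, on which the corresponding projection is given by a primitive central idempotent of $\Q\sss m$. Hence $m!\,\epsilon(N)\subseteq N$. Writing $\varpi$ for $\varpi\otimes1$, Lemma \ref{proj} gives $m!\,\varpi(N)\subseteq W^\gamma\otimes\Lambda^d$. So the vectors
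\[
u=m!\,\varpi u_0=m!\,u_0,\qquad u'=(m!\,\varpi)(m!\,\epsilon)w
\]
lie in $W^\gamma\otimes\Lambda^d$. The vector $u'$ has weight $\delta'$ and lies in the image of $\epsilon$, so it is a highest weight vector. Finally, $\varpi$ and $\epsilon$ are self-adjoint and fix $u_0$, so $\ip u{u'}=(m!)^3\ip{u_0}w=(m!)^3$.
\end{proof}

\subsection{Reduction to a Levi subgroup}

\begin{proof}[Proof of Proposition \ref{local}]
Take $k\geq\max\{t,\mu_1\}$, and let $V_0$ be the span of $v_{s+1},\dots,v_t$. Define partitions $\gamma,\delta$ with at most $t-s$ columns by
\[
\gamma'_j=\la'_{s+j}-\la'_t,\qquad\delta'_j=\mu'_{s+j}-\la'_t\qquad(1\leq j\leq t-s).
\]
Then $|\delta|=m$. Apply Lemma \ref{vectors} with $V_0$ in place of $V$, to obtain $d$ and $u,u'\in W^\gamma(V_0)\otimes\Lambda^d(V_0)$.

The rows of $\la$ of length strictly between $s$ and $t$ have lengths $s+\gamma_i$, with $\gamma_i$ running over the non-zero parts of $\gamma$. So we can define a linear map $\eta:\Lambda^\gamma(V_0)\to\Lambda^\la$ as follows. Replace each tensor factor $y$ by $v_1\wedge\dots\wedge v_s\wedge y$, and insert the factor $v_1\wedge\dots\wedge v_{\la_r}$ for each row with $\la_r\leq s$ or $\la_r\geq t$. The same replacement of factors defines $\zeta:\Lambda^d(V_0)\to\Lambda^{d^+}$, where $d^+=(s+d_1,\dots,s+d_A)$. Both maps preserve inner products.

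We first check that $\eta(W^\gamma(V_0))\subseteq W^\la$. If $Y$ is a generic matrix of size $t-s$, then
\[
\operatorname{diag}(I_s,Y,I_{k-t})\,v^\la=(\det Y)^{\la'_t}\,\eta(Yv^\gamma),
\]
and the left-hand side has coefficients in $W^\la$. In any monomial order $\det Y$ has leading coefficient $\pm1$. So multiplication by $\det Y$ is injective on polynomials with coefficients in the abelian group $\Lambda^\la/W^\la$, and therefore $\eta(Yv^\gamma)$ has coefficients in $W^\la$.

Next we check that the images of $u$ and $u'$ under $\eta\otimes\zeta$ are highest weight vectors for $\GL_k$. Consider an elementary matrix which adds a multiple of $v_i$ to $v_{i+1}$. It fixes all the inserted factors. If $i\leq s$ or $i\geq t$, it also fixes $v_1\wedge\dots\wedge v_s\wedge y$ for every $y$ in an exterior power of $V_0$. If $s<i<t$, it acts through an upper unitriangular element of $\GL(V_0)$, which fixes $u$ and $u'$. These matrices generate the upper unitriangular group, so the claim holds.

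The weight of the two images has $j$th entry $\la'_j+A$ for $j\leq s$, $\la'_t+\delta'_{j-s}$ for $s<j\leq t$, and $\la'_j$ for $j>t$. So it equals $\mu'$. Their inner product is $(m!)^3$, and Lemma \ref{pair} completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{pfsec}

\subsection{Notation}\label{notsec}

In this section $\la$ runs through a sequence with convex limit shape $f$, and we write $n=|\la|$ and $a_j=\la'_j$. For real $z\geq0$, define
\[
\psi(z)=\sum_{r\geq1}\frac{(z-p^r+1)_+}{p^r}.
\]
This function is convex, and is affine on each interval $[p^s-1,p^{s+1}-1]$ with $s\geq0$. Moreover $\psi(z)=v_p(z!)$ when $z=p^s-1$. The limit claimed in Theorem \ref{main} is
\[
I=\sum_{r\geq1}\frac{\rho_{p^r}(f)}{p^r}=\int_0^\infty x\,\psi(-f'(x))\,dx.
\]

\subsection{The lower bound}

\begin{propn}\label{liminf}
$\liminf\nu_p(\la)/n\geq I$.
\end{propn}

\begin{proof}
Let $q$ be a power of $p$ with $x_q>0$, and put $i=\lceil x_q\sqrt n\rceil$. The terms $a_j-b_j^{(q)}$ are non-negative, so the definition of $b_j^{(q)}$ gives
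\[
\frac1n\sum_{j\geq1}\bigl(a_j-b_j^{(q)}\bigr)\geq\frac1n\sum_{j\leq i}\bigl(a_j-a_i-(q-1)(i-j)\bigr).
\]
Since $f_\la\to f$ in $L^1$ and $a_i/\sqrt n\to f(x_q)$, the right-hand side tends to $\rho_q(f)$ by (\ref{area}). So by Proposition \ref{lower}, $\liminf\nu_p(\la)/n$ is at least every finite partial sum of the series for $I$.
\end{proof}

\subsection{Rounding the multiplicities}

Fix real numbers $0<\alpha<\beta$. Let $J$ be the set of integers $j$ with $\alpha\sqrt n<j\leq\beta\sqrt n$, and let $J^\circ$ be $J$ without its largest element. Implied constants may depend on $p$, $f$, $\alpha$ and $\beta$.

\begin{lemma}\label{round}
There are non-negative integers $\ell_j$ for $j\in J$, with differences $y_j=\ell_j-\ell_{j+1}$ for $j\in J^\circ$, such that $0\leq y_j=O(1)$ and
\[
\max_{j\in J}|a_j-\ell_j|=o(\sqrt n),\qquad\sum_{j\in J^\circ}j\,v_p(y_j!)\leq nI+O(\sqrt n).
\]
\end{lemma}

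\begin{proof}
Put $w_j=\sqrt nf(j/\sqrt n)$ and $\sigma_j=w_j-w_{j+1}$. Then $\sigma_j$ is the mean value of $-f'$ on $[j/\sqrt n,(j+1)/\sqrt n]$. So on $J^\circ$ the $\sigma_j$ are non-negative, weakly decreasing, and bounded by a constant $K$. Define $s_j\geq0$ by $p^{s_j}-1\leq\sigma_j<p^{s_j+1}-1$.

For the largest $j\in J$ set $\ell_j=\lfloor w_j\rfloor$. Then, working from right to left, set $\ell_j=\ell_{j+1}+y_j$, where
\[
y_j=\begin{cases}p^{s_j+1}-1&(\ell_{j+1}\leq w_{j+1})\\p^{s_j}-1&(\ell_{j+1}>w_{j+1}).\end{cases}
\]
The errors $\varepsilon_j=\ell_j-w_j$ satisfy $\varepsilon_j-\varepsilon_{j+1}=y_j-\sigma_j$. This increment has absolute value at most $p(K+1)$. It is positive when $\varepsilon_{j+1}\leq0$, and non-positive otherwise. So $|\varepsilon_j|\leq p(K+1)$ for all $j\in J$. Since $f_\la\to f$ uniformly on $[\alpha,\beta]$, the first estimate follows.

The sequence $s_j$ is monotone and bounded, so $J^\circ$ splits into $O(1)$ intervals on which it is constant. On each of these, $\psi(y_j)-\psi(\sigma_j)$ is a fixed multiple of $\varepsilon_j-\varepsilon_{j+1}$. Summation by parts gives
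\[
\sum_{j\in J^\circ}j\,v_p(y_j!)=\sum_{j\in J^\circ}j\,\psi(y_j)=\sum_{j\in J^\circ}j\,\psi(\sigma_j)+O(\sqrt n).
\]
By Jensen's inequality,
\[
j\,\psi(\sigma_j)\leq n\int_{j/\sqrt n}^{(j+1)/\sqrt n}x\,\psi(-f'(x))\,dx,
\]
and summing over $j$ gives the second estimate.
\end{proof}

\subsection{The upper bound}

\begin{propn}\label{limsup}
$\limsup\nu_p(\la)/n\leq I$.
\end{propn}

\begin{proof}
Let $\xi$ be the partition whose column lengths are the $a_j$ with $j\in J$. By Corollary \ref{split} and (\ref{trivial}),
\begin{equation}\label{step1}
\nu_p(\la)\leq\nu_p(\xi)+n\int_0^\alpha f+n\int_\beta^\infty f+o(n).
\end{equation}
We label the columns of $\xi$, and of the partitions built from it below, by the elements of $J$.

Take $\ell_j$ as in Lemma \ref{round}, and let $B=\max_{j\in J}|a_j-\ell_j|=o(\sqrt n)$. Fix a positive integer $L$. For large $n$, divide $J$ from left to right into non-empty intervals $J_1,\dots,J_L$, each of size at most $\beta\sqrt n/L+1$. Put
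\[
a_j^+=\ell_j+(2(L-i)+1)B\qquad(j\in J_i).
\]
These numbers are weakly decreasing, and
\begin{equation}\label{window}
2(L-i)B\leq a_j^+-a_j\leq2(L-i+1)B\qquad(j\in J_i).
\end{equation}
For $0\leq i\leq L$, let $\xi^i$ have column lengths $a_j+2(L-i)B$ for $j\in J_1\cup\dots\cup J_i$, and $a_j^+$ for the remaining $j\in J$. The upper bound in (\ref{window}), applied to $J_{i+1}$, shows that $\xi^i$ is a partition. We have $\xi^L=\xi$.

By (\ref{window}), Proposition \ref{local} applies to the pair $\xi^i,\xi^{i-1}$, with $A=2B$ and with $J_i$ as the interval being altered. The corresponding value of $m$ is at most
\[
|J_i|\,(a_{\min J_i}-a_{\max J_i}+2B).
\]
The sum of these quantities over $i$ is at most $(\beta\sqrt n/L+1)(a_{\min J}+2LB)$. Hence
\begin{equation}\label{step2}
\nu_p(\xi)\leq\nu_p(\xi^0)+\frac{3\beta f(\alpha)}L\,n+o(n).
\end{equation}

Now we apply Theorem \ref{james} to $\xi^0$, noting that the position of each column is at most its label. The drop from column $j$ to the next column is $y_j$, with the following exceptions. At the right-hand ends of $J_1,\dots,J_{L-1}$ it is $y_j+2B=o(\sqrt n)$, and these columns contribute $o(n)$ in total. At the last column it is $\sqrt nf(\beta)+o(\sqrt n)$, which contributes at most $\beta f(\beta)n+o(n)$. So by Lemma \ref{round},
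\begin{equation}\label{step3}
\nu_p(\xi^0)\leq nI+\beta f(\beta)n+o(n).
\end{equation}

Combining (\ref{step1}), (\ref{step2}) and (\ref{step3}), we obtain
\[
\limsup\frac{\nu_p(\la)}n\leq I+\int_0^\alpha f+\int_\beta^\infty f+\beta f(\beta)+\frac{3\beta f(\alpha)}L.
\]
Let $L\to\infty$, and then let $\alpha\to0$ and $\beta\to\infty$. All the error terms vanish, since $f$ is integrable and $\beta f(\beta)\leq2\int_{\beta/2}^\beta f$.
\end{proof}

Propositions \ref{liminf} and \ref{limsup} together prove Theorem \ref{main}.

\section{Random partitions}\label{randsec}

Theorem \ref{main} holds for every sequence with limit shape $f$. So $\nu_p(\la)/|\la|$ is arbitrarily close to the stated limit once $|\la|$ is large enough and $\|f_\la-f\|_1$ is small enough. This allows us to combine it with Theorem \ref{shapes}. To handle all primes at once, we also need an estimate which is uniform in $p$.

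\begin{lemma}\label{tail}
For all $n$ and $p$, the mean of $\nu_p(\la)$ over the partitions $\la$ of $n$ is at most $2n/(p^2-1)$.
\end{lemma}

\begin{proof}
Let $P(m)$ be the number of partitions of $m$, with $P(m)=0$ for $m<0$; this is a weakly increasing function of $m$. Exactly $P(n-ij)$ partitions of $n$ have $z_j\geq i$. So for $q\geq2$,
\[
\sum_{|\la|=n}\sum_jj\Bigl\lfloor\frac{z_j(\la)}q\Bigr\rfloor=\sum_{i,j\geq1}jP(n-iqj),\qquad nP(n)=\sum_{i,l\geq1}lP(n-il).
\]
The integers $l$ with $q(j-1)<l\leq qj$ have sum at least $q^2j/2$, and each satisfies $P(n-il)\geq P(n-iqj)$. So the first expression is at most $2nP(n)/q^2$. Now sum over $q=p,p^2,\dots$ and use Theorem \ref{james}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
The function $f$ in Theorem \ref{shapes}(1) has $-f'(x)=1/(e^{\kappa x}-1)$. So it is convex, and $\kappa x_q=-\log(1-1/q)$. Since $\int_0^Tt\,(e^t-1)^{-1}\,dt=\Li_2(1-e^{-T})$, we get
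\[
\rho_q(f)=\frac1{\kappa^2}\int_0^{\kappa x_q}\Bigl(\frac t{e^t-1}-(q-1)t\Bigr)dt=\frac6{\pi^2}\left(\Li_2\Bigl(\frac1q\Bigr)-\frac{q-1}2\log^2\Bigl(1-\frac1q\Bigr)\right).
\]
Hence $\nu_p(\la)/n\to c_p$ in probability.

We have $\log g^\la=\sum_p\nu_p(\la)\log p$. For fixed $p_0$, the contribution of the primes $p\leq p_0$, divided by $n$, tends in probability to $\sum_{p\leq p_0}c_p\log p$. The contribution of the other primes, divided by $n$, is non-negative. By Lemma \ref{tail} its mean is at most $\sum_{p>p_0}2\log p/(p^2-1)$, which does not depend on $n$ and tends to $0$ as $p_0\to\infty$. Markov's inequality now gives $n^{-1}\log g^\la\to c$ in probability.
\end{proof}

\begin{cory}
Let $\la$ be a Plancherel-distributed partition of $n$. Then for every prime $p$, in probability,
\[
\frac{\nu_p(\la)}n\longrightarrow\sum_{q=p,p^2,\dots}\left(\frac1{q^2}-\frac2{\pi^2}\sin^2\frac\pi q+\frac1{2\pi q}\sin\frac{2\pi}q\right).
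\]
\end{cory}

\begin{proof}
In Theorem \ref{shapes}(2) we have $dx=\frac2\pi\theta\sin\theta\,d\theta$ and $-f'(x)=\pi/\theta-1$. So $f$ is convex, and
\[
\rho_q(f)=\frac4{\pi^2}\int_0^{\pi/q}(\sin\theta-\theta\cos\theta)(\pi-q\theta)\sin\theta\,d\theta=\frac1q-\frac{2q}{\pi^2}\sin^2\frac\pi q+\frac1{2\pi}\sin\frac{2\pi}q.\qedhere
\]
\end{proof}

Lastly we turn to the other end of the Schaper filtration.

\begin{cory}
Let $\la$ be a uniformly random partition of $n$, and let $\omega_p(\la)$ be the index of the last non-zero Schaper layer of $S^\la$. Then $\omega_p(\la)/n\to\frac1{p-1}-c_p$ in probability.
\end{cory}

\begin{proof}
By the transposition rule in \cite{kn}, the largest elementary divisor of the Gram matrix of $S^\la$ is $h^\la/g^{\la'}$. So $\omega_p(\la)=v_p(h^\la)-\nu_p(\la')$, and $\la'$ is also uniformly distributed.

The number of hook lengths of $\la$ divisible by $q$ is $(n-n_q)/q$, where $n_q$ is the size of the $q$-core of $\la$. Lulov and Pittel \cite{lp} showed that for fixed $q$ this size is typically of order $\sqrt n$, so $n_q/n\to0$ in probability. Summing over $q=p,p^2,\dots$, and bounding each term by $n/q$, we find that $v_p(h^\la)/n\to1/(p-1)$ in probability. The result follows from Theorem \ref{typical}.
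\end{proof}

\section{Index of notation}

\noindent\begin{tabular}{@{}lp{10.3cm}l@{}}
$z_j(\la)$&the multiplicity of $j$ as a part of $\la$&\ref{partsec}\\
$h^\la$&the product of the hook lengths of $\la$&\ref{partsec}\\
$g^\la$&the greatest common divisor of the Gram matrix of $S^\la$&\ref{formsec}\\
$\nu_p(\la)$&the Schaper number $v_p(g^\la)$&\ref{formsec}\\
$f_\la$&the profile of $\la$&\ref{shapesec}\\
$x_q$, $\rho_q(f)$&the point where $f$ has slope $1-q$, and the area in (\ref{area})&\ref{mainsec}\\
$c_p$, $c$&the constants in Theorem \ref{typical}&\ref{mainsec}\\
$\cont F$&the content of a polynomial $F$&\ref{contsec}\\
$\Delta^\la$&the product of leading principal minors of sizes $\la_1,\la_2,\dots$&\ref{minorsec}\\
$b_j^{(q)}$&the column lengths of the largest $q$-regular partition inside $\la$&\ref{lowsec}\\
$\Lambda^d$&a tensor product of exterior powers of $\Z^k$&\ref{hwsec}\\
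$W^\la$&the Weyl lattice of highest weight $\la'$ in $\Lambda^\la$&\ref{hwsec}\\
$\psi$&the linear interpolation of $v_p(z!)$ between the points $z=p^s-1$&\ref{notsec}
\end{tabular}

\begin{thebibliography}{99}
\bibitem{dep} C. De Concini, D. Eisenbud \& C. Procesi, `Young diagrams and determinantal varieties', \emph{Invent. Math.} \textbf{56} (1980), 129--165.
\bibitem{flt} M. Fang, K. J. Lim \& K. M. Tan, `Jantzen filtration of Weyl modules, product of Young symmetrizers and denominator of Young's seminormal basis', arXiv:1904.13040.
\bibitem{f03} M. Fayers, `On the structure of Specht modules', \emph{J. London Math. Soc.} \textbf{67} (2003), 85--102.
\bibitem{f16} M. Fayers, `The irreducible representations of the alternating group which remain irreducible in characteristic $p$', arXiv:1306.1033.
\bibitem{flm} M. Fayers, S. Lyle \& S. Martin, `$p$-restriction of partitions and homomorphisms between Specht modules', \emph{J. Algebra} \textbf{306} (2006), 175--190.
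\bibitem{fh} W. Fulton \& J. Harris, \emph{Representation theory: a first course}, Springer, 1991.
\bibitem{hr} R. Huang \& G.-C. Rota, `On the relations of various conjectures on Latin squares and straightening coefficients', \emph{Discrete Math.} \textbf{128} (1994), 225--236.
\bibitem{jbook} G. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics \textbf{682}, Springer, 1978.
\bibitem{jm} G. James \& G. Murphy, `The determinant of the Gram matrix for a Specht module', \emph{J. Algebra} \textbf{59} (1979), 222--235.
\bibitem{jolm} L. Jolliffe \& S. Martin, `On the Schaper number of partitions', arXiv:2009.07617.
\bibitem{kn} M. K\"unzer \& G. Nebe, `Elementary divisors of Gram matrices of certain Specht modules', \emph{Comm. Algebra} \textbf{31} (2003), 3377--3427.
\bibitem{ls} B. Logan \& L. Shepp, `A variational problem for random Young tableaux', \emph{Adv. Math.} \textbf{26} (1977), 206--222.
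\bibitem{lp} N. Lulov \& B. Pittel, `On the random Young diagrams and their cores', \emph{J. Combin. Theory Ser. A} \textbf{86} (1999), 245--280.
\bibitem{sch} K.-D. Schaper, \emph{Charakterformeln f\"ur Weyl-Moduln und Specht-Moduln in Primcharakteristik}, Diplomarbeit, Bonn, 1981.
\bibitem{ver} A. Vershik, `Statistical mechanics of combinatorial partitions, and their limit shapes', \emph{Funct. Anal. Appl.} \textbf{30} (1996), 90--105.
\bibitem{vk} A. Vershik \& S. Kerov, `Asymptotics of the Plancherel measure of the symmetric group and the limiting form of Young tableaux', \emph{Soviet Math. Dokl.} \textbf{18} (1977), 527--531.
\end{thebibliography}
\end{document}
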